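\documentclass[12pt]{article}
\usepackage{a4wide,amsthm,amsfonts,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cA{{\cal A}}
\newcommand\BB{{\cal B}}
\newcommand\CC{{\cal C}}
\newcommand\GG{{\cal G}}
\newcommand\TT{{\cal T}}
\newcommand\YY{{\cal Y}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\shuf{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The radius of the region of feasible tournament profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Lamaison, Prorok and Shu showed that the densities of non-trivial Lyndon tournaments with at most $k$ vertices are polynomial coordinates on the region of $k$-vertex tournament profiles, and that the region contains a ball in these coordinates. We determine how large such a ball can be. After the strongly connected components of the Lyndon tournaments are suitably reordered, the region contains a ball of radius $2^{-k^3/108-O(k^2\log k)}$. Up to the error term, no choice of tournaments whose densities are polynomial coordinates gives a larger ball. We also show that the largest ball in the theorem of Erd\H os, Lov\'asz and Spencer on densities of connected graphs has radius $2^{-k^3/108+O(k^2\log k)}$.
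\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems in extremal combinatorics ask which combinations of substructure densities can occur in a large object. Complete answers are rare. The region of feasible edge and triangle densities was determined by Razborov~\cite{Raz08}, but regions given by more graphs can have very irregular boundaries~\cite{HatN17}. For the region given by \emph{all} substructures of size at most $k$, the dimension is known in the case of graphs~\cite{ErdLS79}, permutations~\cite{GarKMP23} and tournaments~\cite{KraLPS23}. In each case, the region contains a ball in suitable coordinates. In this paper, we address the quantitative form of these results: what is the radius of the largest ball in the region?

We state the results in terms of combinatorial limits (see Subsection~\ref{subsec:lim} for the definitions). Let $\GG_k$ and $\TT_k$ be the sets of all graphs and all tournaments, respectively, with at most $k$ vertices. A set $\BB\subseteq\TT_k$ is \emph{generating} if there is a polynomial map $f:\RR^{\BB}\to\RR^{\TT_k}$ such that
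\[f\left(t(T,W)_{T\in\BB}\right)=t(T,W)_{T\in\TT_k}\]
for every tournamenton $W$. A vector in $\RR^{\BB}$ is \emph{feasible} if it equals $t(T,W)_{T\in\BB}$ for some tournamenton $W$. The \emph{radius} of $\BB$ is the supremum of the radii of closed Euclidean balls formed by feasible vectors. The same notions are defined for subsets of $\GG_k$ using graphons. Let $\GG^C_k$ be the set of connected graphs in $\GG_k$ with at least two vertices.

\begin{theorem}[{Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79}}]
\label{thm:ELS}
For every $k\ge2$, the set $\GG^C_k$ is generating and its radius is positive.
\end{theorem}

In tournaments, the role of connected graphs is played by \emph{Lyndon} tournaments, those whose sequence of strongly connected components is a Lyndon word (see Subsection~\ref{subsec:lyndon}). Let $\TT^L_k$ be the set of Lyndon tournaments in $\TT_k$ with at least two vertices.

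\begin{theorem}[{Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23}}]
\label{thm:KLPS}
For every $k\ge3$, the set $\TT^L_k$ is generating and its radius is positive.
\end{theorem}

\noindent The ball in Theorem~\ref{thm:KLPS} is obtained from the Inverse Function Theorem with no estimate on its size, and we are not aware of an earlier asymptotic estimate of the radius in either theorem. Our main result gives the optimal radius in Theorem~\ref{thm:KLPS}, where the optimum is taken over all generating sets.

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently large $k$.
\begin{itemize}
\item[(i)] The strongly connected components of each tournament in $\TT^L_k$ can be reordered so that the resulting $|\TT^L_k|$ tournaments form a generating set with radius at least
\[2^{-k^3/108-Ck^2\log k}.\]
\item[(ii)] Every generating subset of $\TT_k$, in particular $\TT^L_k$, has radius at most
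\[2^{-k^3/108+Ck^2\log k}.\]
\end{itemize}
\end{theorem}

\noindent The reordering is used only to control coefficients in a computation with shuffle products (Lemma~\ref{lm:words}). We do not know whether it is necessary, so for the set $\TT^L_k$ itself we prove only the upper bound. For graphs, no change of coordinates is needed.

\begin{theorem}
\label{thm:graph}
The radius of $\GG^C_k$ is $2^{-k^3/108+O(k^2\log k)}$.
\end{theorem}

We prove the two theorems together, using the signed densities of connected graphs in $2W-1$ as coordinates. The constant $1/108$ comes from graphs formed by two dense parts with about $k/3$ vertices each, joined by a path with about $k/3$ edges. There are about $N=2^{k^2/18}$ choices for each part, and every edge of the path contributes a factor of $N^{-1/2}$ to a bound on the smallest singular value of the matrix of their densities. For the lower bound, we build kernels in which the description of a graph is passed along its spanning tree, again at the price of a factor $2^{-1/2}$ per bit and edge. The main difficulty is that the non-linear effects of a perturbation can be much larger than the intended linear effect. We control them by making one path of the tree invariant under rotations.

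Section~\ref{sec:prelim} contains the notation and introduces signed densities. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:graph} are proven in Section~\ref{sec:upper} (Theorem~\ref{thm:upper}), and the lower bounds in Section~\ref{sec:lower} (Theorem~\ref{thm:lower}).

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $|F|$ is the number of vertices of $F$. Logarithms are binary, implicit constants are absolute, and $k$ is assumed to be sufficiently large. The norm $\|M\|$ of a matrix is its operator norm. A \emph{cube of radius $\rho$} in $\RR^I$ is a translate of $[-\rho,\rho]^I$.

\subsection{Combinatorial limits}
\label{subsec:lim}

A measurable function $W:[0,1]^2\to[0,1]$ is a \emph{graphon} if $W(x,y)=W(y,x)$ for all $x,y$, and it is a \emph{tournamenton} if $W(x,y)+W(y,x)=1$ for all $x,y$. The \emph{density} of a graph $T$ in a graphon $W$, or of a tournament $T$ in a tournamenton $W$, is
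\[t(T,W)=\int_{[0,1]^{V(T)}}\prod_{uv\in E(T)}W(x_u,x_v)\dd x,\]
where an edge $uv$ of a tournament is directed from $u$ to $v$. The vectors of these densities are exactly the limits of density vectors of growing graphs and tournaments; see~\cite{Lov12,KraLPS23}.

To treat both settings at once, we set $\sigma=1$ and $\cA_k=\GG_k$ for graphs, and $\sigma=-1$ and $\cA_k=\TT_k$ for tournaments. We write $x(W)=t(T,W)_{T\in\cA_k}$.

\subsection{Signed densities}
\label{subsec:signed}

A \emph{kernel} on a probability space $\Omega$ is a measurable function $U:\Omega^2\to\RR$ such that $U(y,x)=\sigma U(x,y)$. For a graph $F$ with the vertex set $[n]$, let
\[t(F,U)=\int_{\Omega^n}\prod_{ij\in E(F),\,i<j}U(x_i,x_j)\dd x.\]
The map $W\mapsto 2W-1$ identifies graphons or tournamentons with kernels on $[0,1]$ with values in $[-1,1]$. The expansion of densities in terms of $2W-1$ is a standard tool; for tournaments, see~\cite{ZhaZ20,GrzKLV23}. Every standard probability space is the image of $[0,1]$ under a measure preserving map, so we may use any such space in place of $[0,1]$.

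For a permutation $\varphi$ of $[n]$, let $\sgn(F,\varphi)$ be $\sigma$ raised to the number of edges $ij$ of $F$ with $i<j$ and $\varphi(i)>\varphi(j)$. Then $t(F,U)=\sgn(F,\varphi)\,t(\varphi(F),U)$. Call $F$ \emph{even} if $\sgn(F,\varphi)=1$ for every automorphism $\varphi$ of $F$. If $F$ is not even, then $t(F,U)=0$. For $\sigma=1$ all graphs are even, and for $\sigma=-1$ these are the graphs shown by Royle et al.~\cite{RoyPGFD22} to be equinumerous with tournaments.

Let $\CC_k$ contain one graph $F$, with the vertex set $[|F|]$, from each isomorphism class of connected even graphs with at least two and at most $k$ vertices. Note that $|\CC_k|,|\cA_k|\le2^{k^2}$. We write $y(W)=t(F,2W-1)_{F\in\CC_k}$, and $\YY_k$ is the set of all vectors $y(W)$.

\begin{proposition}
\label{prop:change}
There exist a polynomial map $\Psi$ and a linear map $\Lambda$ such that $x(W)=\Psi(y(W))$ and $y(W)=\Lambda(x(W))$ for every $W$. The degree of $\Psi$ is at most $k$. The absolute values of the coefficients sum to at most $1$ in each coordinate of $\Psi$ and to at most $2^{k^2}$ in each coordinate of $\Lambda$.
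\end{proposition}

\begin{proof}
To get $\Psi$, substitute $W=(1+U)/2$, expand, and factor each term over the components of the corresponding graph. To get $\Lambda$ for graphs, substitute $U=2W-1$ and expand. For tournaments, write $U(x_i,x_j)=W(x_i,x_j)-W(x_j,x_i)$ for each edge of $F$ and $1=W(x_i,x_j)+W(x_j,x_i)$ for each non-edge, and expand.
\end{proof}

\subsection{Lyndon words and Lyndon tournaments}
\label{subsec:lyndon}

A non-empty word over a linearly ordered alphabet is \emph{Lyndon} if it is lexicographically smaller than all its non-empty proper suffixes. The \emph{content} of a word is the multiset of its letters. The \emph{shuffle product} $u\shuf v$ is the formal sum of all $\binom{|u|+|v|}{|u|}$ interleavings of the words $u$ and $v$, and it is extended bilinearly. It is \emph{proper} if $u$ and $v$ are non-empty. Radford~\cite{Rad79} proved that Lyndon words freely generate the shuffle algebra, which implies the following.

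\begin{proposition}
\label{prop:radford}
The Lyndon words with a given content form a basis of the real span of all words with this content modulo proper shuffle products.
\end{proposition}

The strongly connected components of a tournament can be uniquely ordered so that all edges between them go forward. As in~\cite{KraLPS23}, we identify tournaments with words whose letters are strongly connected tournaments. The letters are ordered by their number of vertices, with ties broken arbitrarily, and a tournament is \emph{Lyndon} if its word is.

For tournaments $u$ and $v$, the product $t(u,W)t(v,W)$ is the sum of the densities of the tournaments obtained by orienting the pairs between $u$ and $v$ in all possible ways. The orientations that merge no strongly connected components correspond to the terms of $u\shuf v$; this observation is from~\cite{KraLPS23}. Hence, if $u$ and $v$ have at most $k$ vertices together, then $x=x(W)$ satisfies
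\begin{equation}
x_{u\shuf v}=x_ux_v-\sum_T m^T_{u,v}\,x_T.
\label{eq:product}
\end{equation}
Here $x$ is extended linearly to formal sums, $T$ ranges over tournaments with fewer components than $u$ and $v$ have together, and $m^T_{u,v}$ is the number of orientations yielding $T$. The pair $(u,v)$ and the orientation are determined by a labelled copy of $T$ and the number of vertices of $u$, so
\begin{equation}
\sum_{u,v}m^T_{u,v}\le k\cdot k!\qquad\mbox{for every }T\in\TT_k.
\label{eq:mult}
\end{equation}

\section{Upper bound on the radius}
\label{sec:upper}

In this section, we prove the following theorem.

\begin{theorem}
\label{thm:upper}
Every generating subset of $\TT_k$ or of $\GG_k$ has radius at most $2^{-k^3/108+O(k^2\log k)}$.
\end{theorem}

We start with the corresponding statement for signed densities. The matrix in its proof is a submatrix of a connection matrix in the sense of Freedman, Lov\'asz and Schrijver (see~\cite{Lov12}).

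\begin{lemma}
\label{lm:thin}
If $\YY_k$ contains a cube of radius $\rho$, then $\rho\le2^{-k^3/108+O(k^2\log k)}$.
\end{lemma}

\begin{proof}
Let $a=\lfloor k/3\rfloor$ and $L=k-2a$. Almost all labelled graphs are $2$-connected and have no non-trivial automorphism~\cite{Bol01}. So we can choose pairwise non-isomorphic such graphs $A_1,\ldots,A_N$ with $a$ vertices and $B_1,\ldots,B_N$ with $a+1$ vertices, where $N\ge2^{k^2/18-O(k\log k)}$. Fix a root in each of them. Let $F_{ij}$ be the $k$-vertex graph obtained by joining the roots of $A_i$ and $B_j$ by a path with $L$ edges. We number the vertices of $A_i$ first, then the inner vertices of the path in their order, and then the vertices of $B_j$.

The only blocks of $F_{ij}$ with more than two vertices are $A_i$ and $B_j$, and they have different orders. Therefore, the graphs $F_{ij}$ are pairwise non-isomorphic and have no non-trivial automorphism. It follows that the entries of the matrix $Y(U)=(t(F_{ij},U))_{i,j\in[N]}$, where $U=2W-1$, are distinct coordinates of $y(W)$ up to fixed signs.

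View $U$ as an integral operator on $L^2[0,1]$. Then $t(F_{ij},U)=\langle g_i,U^Lh_j\rangle$, where $g_i$ and $h_j$ are obtained by integrating over the non-root vertices of $A_i$ and $B_j$. These functions are bounded by one, so the two operators $\RR^N\to L^2[0,1]$ that send the standard basis to $g_1,\ldots,g_N$ and to $h_1,\ldots,h_N$ have norms at most $\sqrt N$. The operator $U$ is normal and its Hilbert--Schmidt norm is at most one, so the $N$-th singular value of $U^L$ is at most $N^{-L/2}$. Hence, the smallest singular value of $Y(U)$ is at most $N^{1-L/2}$.

Let $O_1\Sigma O_2$ be the singular value decomposition of the matrix given by the center of the cube. The entries of the orthogonal matrix $O_1O_2$ lie in $[-1,1]$, so $O_1(\Sigma+\rho I)O_2$ is also of the form $Y(U)$. Its smallest singular value is at least $\rho$. Thus $\rho\le N^{1-L/2}$, and the lemma follows as $L\ge k/3$.
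\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\BB$ be a generating set with a polynomial map $f$, and let $\Psi_\BB$ consist of the coordinates of $\Psi$ indexed by $\BB$. The identity $\Lambda(f(\Psi_\BB(y)))=y$ holds on $\YY_k$. This set has a non-empty interior by Lemma~\ref{lm:cube}, whose proof does not use this section, so the identity holds for all $y$.

Suppose that the ball of radius $\varepsilon$ centered at $\Psi_\BB(y_0)$, $y_0\in\YY_k$, is feasible; clearly $\varepsilon\le1$. If $\|y-y_0\|_\infty\le2^{-k^2}\varepsilon$, then each coordinate of $\Psi(y)-\Psi(y_0)$ is at most $k2^{k}2^{-k^2}\varepsilon$ in absolute value by Proposition~\ref{prop:change}. So $\Psi_\BB(y)$ lies in the ball and is realized by some $W$. It follows that $y(W)=\Lambda(f(\Psi_\BB(y)))=y$. We conclude that $\YY_k$ contains a cube of radius $2^{-k^2}\varepsilon$, and Lemma~\ref{lm:thin} applies.
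\end{proof}

\section{Lower bound on the radius}
\label{sec:lower}

Most of this section is devoted to finding a large cube in $\YY_k$. We first describe how the edge set of a graph is passed along its spanning tree, and we then turn this description into a kernel. At the end, we return from signed densities to densities of tournaments and graphs.

\subsection{Schemes}

Let $2\le n\le k$. A \emph{scheme} on $[n]$ consists of
\begin{itemize}
\item a tree $R$ on $[n]$ and two distinct vertices $p$ and $q$,
\item a partition of $[n]$, which determines the set $P$ of all pairs that lie inside a part and are not edges of $R$, and
\item a set $S$ of pairs disjoint from $E(R)\cup P$.
\end{itemize}
The scheme \emph{covers} the graphs on $[n]$ with the edge sets $E(R)\cup S\cup A$, where $A\subseteq P$.

The path from $p$ to $q$ in $R$ is the \emph{trunk}, and $L$ denotes its length. Removing the edge of the trunk incident with $q$ splits $R$ into two trees, which we root at $p$ and $q$. Parents, children and depths refer to these two rooted trees, and $R_v$ is the subtree formed by $v$ and its descendants. Each pair in $S\cup P$ is \emph{owned} by its smaller element. Let $P_v$ be the set of pairs in $P$ owned by the vertices of $R_v$; in particular, $P_p$ and $P_q$ partition $P$. The two \emph{costs} of the scheme are
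\[\alpha=\frac12\sum_{v\ne p,q}|P_v|+2k|S|\log k\qquad\mbox{and}\qquad\beta=\frac L2\max\{|P_p|,|P_q|\}.\]
Note that $\sum_{v\ne p,q}|P_v|$ is the sum of the depths of the owners of the pairs in $P$.

We will show that every connected graph is covered by a scheme whose costs are both at most about $k^3/216$. The next lemma is used to select $p$ and $q$.

\begin{lemma}
\label{lm:tree}
Let $Q$ be a tree with $\ell$ edges whose nodes have sizes $a_v\ge0$ with the sum $s>0$, rooted at a node $p$ of maximum size. For a node $q$, let $Q_q$ be the subtree formed by $q$ and its descendants, and let
\[w(q)=\sum_{v\in Q_q}a_v^2,\qquad c(q)=\sum_{v\in Q_q}a_v^2\dist(v,q)+\sum_{v\notin Q_q}a_v^2\dist(v,p).\]
There is a node $q$, possibly equal to $p$, such that
\[c(q)\le\frac{\ell s^2}8+s^2\qquad\mbox{and}\qquad\dist(p,q)\max\{w(q),w(p)-w(q)\}\le\frac{\ell s^2}8.\]
\end{lemma}

\begin{proof}
We may assume that $s=1$. Then $w(p)\le a_p$ and $w(p)-a_p^2\le1/4$. Hence, the nodes $q\ne p$ with $w(q)>1/8$ together with $p$ form a path $p=q_0,q_1,\ldots,q_j$. For $i\in[j]$, let $\tau_i=w(p)-a_p^2-w(q_i)$, and note that $\tau_i<1/8$.

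Write $c(q_i)$ as a sum over the edges of $Q$, charging $a_v^2$ to each edge of the path counted for $v$. An edge of $Q_{q_i}$ with the lower end $v$ receives $w(v)$, and every other edge receives at most $\tau_i$. It follows that $c(q_j)\le\ell/8$ and
\begin{equation}
c(q_i)\le i\tau_i+(\ell-i)w(q_i)\qquad\mbox{for }i\in[j].
\label{eq:load}
\end{equation}
Comparing the distances term by term also gives $c(q_i)\le c(q_{i+1})+1$ for $0\le i<j$.

If $c(p)\le\ell/8+1$, we take $q=p$. Otherwise, we take $q=q_i$ for the largest $i$ with $c(q_i)>\ell/8$. Then $i<j$, so $c(q)\le\ell/8+1$ and $i\ge1$. Let $x=a_p$, $y=\sqrt{w(q)}$ and $z=\sqrt{\tau_i}$. We have $x+y+z\le1$ and $y>z$, and \eqref{eq:load} yields $i(y^2-z^2)\le\ell(8y^2-1)/8$. So it is enough to show that
\[(8y^2-1)\max\{y^2,x^2+z^2\}\le y^2-z^2.\]
For the first term of the maximum, this says $z^2\le8y^2(1/4-y^2)$, which holds as $z^2\le1/4-y^2$ and $8y^2>1$. For the second term, it says $8y^2(x^2+z^2)\le x^2+y^2$. If $x\le y$, then
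\[8y^2(x^2+z^2)\le2(x^2+y^2+z^2)^2=2w(p)^2\le2x^2\le x^2+y^2.\]
If $x>y$, then
\[x^2+y^2\ge2xy(x+y+z)^2\ge2xy(4xy+4z^2)\ge8y^2(x^2+z^2).\qedhere\]
\end{proof}

\begin{lemma}
\label{lm:cover}
Every connected graph $F$ on $[n]$, $2\le n\le k$, is covered by a scheme with $\alpha,\beta\le k^3/216+O(k^2\log k)$.
\end{lemma}

\begin{proof}
Let $\Delta=k/(1000\log k)$. Delete vertices of current degree less than $\Delta$ one by one for as long as possible, and call the components of the remaining graph \emph{clusters}. If there is no cluster, then $F$ has at most $k\Delta$ edges. Any spanning tree, any $p\ne q$ and the partition into singletons then give a scheme covering $F$ with $\alpha\le k^3/500$ and $\beta=0$.

Suppose that the clusters have sizes $a_1,\ldots,a_r$ with the sum $s$, and note that $r\le k/\Delta=O(\log k)$. The closed neighborhoods of every third vertex of a shortest path are disjoint. So the $i$-th cluster has diameter at most $3a_i/\Delta$, and we can fix its spanning tree with diameter at most $6a_i/\Delta$.

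Contract each cluster of $F$ to a node. In the resulting graph, let $Q$ be a tree that contains all clusters and has as few nodes as possible. Let $X$ be the set of the deleted vertices that belong to $Q$, and let $Y$ be the set of the other deleted vertices. The trees of the clusters, together with one edge of $F$ for each edge of $Q$, form a tree, which we extend to a spanning tree $R$ of $F$. The parts of our partition are the clusters and singletons, and $S$ is the set of the edges of $F$ that are neither in $R$ nor inside a cluster.

We first bound $|S|$. Call a node of $Q$ \emph{special} if it is a cluster or has degree at least three in $Q$. All leaves of $Q$ are clusters, so the special nodes cut $Q$ into fewer than $2r$ paths. By the minimality of $Q$, each of them is a shortest path in the contracted graph. Hence, every vertex of $Y$ has at most $6r$ neighbors in $X$. Let $X_0$ be the set of the vertices of $X$ adjacent in $Q$ to a special node; we have $|X_0|\le4r$. If $x\in X\setminus X_0$ were joined to a node $x'$ of $Q$ by an edge outside $Q$, we could add this edge and delete the neighbor of $x$ on the path of $Q$ to $x'$, contrary to the minimality of $Q$. So every edge of $S$ with an end in $X\setminus X_0$ has its other end in $Y$, and there are at most $6r|Y|$ such edges. For any other edge of $S$, the end that was deleted first lies in $X_0\cup Y$. Therefore,
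\[|S|\le6r|Y|+\Delta(4r+|Y|)\le4k+2\Delta|Y|,\]
which implies that
\begin{equation}
2k|S|\log k\le\frac{k^2|Y|}{250}+O(k^2\log k).
\label{eq:S}
\end{equation}

Apply Lemma~\ref{lm:tree} to $Q$, with the nodes in $X$ having size zero, and let $p^*$ and $q^*$ be the two nodes obtained. Since the number $\ell$ of edges of $Q$ satisfies $\ell+s\le k-|Y|+r$, and $\ell s^2\le4(\ell+s)^3/27$, we have
\begin{equation}
\frac{\ell s^2}{32}\le\frac{k^2(k-|Y|)}{216}+O(k^2\log k).
\label{eq:amgm}
\end{equation}
If $p^*\ne q^*$, let $p$ be any vertex of $p^*$ and let $q$ be the vertex of $q^*$ closest to $p$ in $R$. The clusters in $R_q$ are then exactly those in $Q_{q^*}$. If $p^*=q^*$, let $pq$ be an edge of $R$ inside this cluster.

Every path of $R$ has at most $6k/\Delta=O(\log k)$ edges inside the clusters. So $L$, as well as the depth of each vertex of a cluster, exceeds the corresponding distance in Lemma~\ref{lm:tree} by $O(\log k)$. As the vertices of the $i$-th cluster own at most $a_i^2/2$ pairs of $P$, both $\beta$ and $\frac12\sum_{v\ne p,q}|P_v|$ are at most $\ell s^2/32+O(k^2\log k)$. The lemma now follows from \eqref{eq:S} and \eqref{eq:amgm}.
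\end{proof}

\subsection{The kernel of a scheme}

Fix a scheme on $[n]$, and set
\[D=2^{|P_p|}+2^{|P_q|}\le2^{k^2},\qquad m=k^4,\qquad K=2(2m)^{3/2}.\]
For each $v\in[n]$, we define a probability space $\Omega_v$. Its random point consists of the following independent data:
\begin{itemize}
\item a uniform sign $\xi_e\in\{-1,1\}$ for each pair $e\in S\cup P$ owned by $v$,
\item a vector $\eta_u$ of independent uniform signs, indexed by the subsets of $P_u$, for each child $u$ of $v$, and
\item a standard Gaussian vector $\gamma_v\in\RR^D$ if $v$ is an inner vertex of the trunk.
\end{itemize}
A point of $\Omega_v$ determines a vector $b_v$ of signs indexed by the sets $A\subseteq P_v$:
\[b_v(A)=\prod_{\substack{e\in S\cup A\\ e\text{ owned by }v}}\xi_e\prod_{u\text{ child of }v}\eta_u(A\cap P_u).\]
The parameter of the construction is a real matrix $M$ with $\|M\|\le2^{-k^2}$, whose rows and columns are indexed by the subsets of $P_p$ and $P_q$, respectively. For the ends of the trunk, we define vectors in $\RR^D$ by
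\[\gamma_p=(b_p,0)\qquad\mbox{and}\qquad\gamma_q=\left(Mb_q,(I-M^{\mathsf T}M)^{1/2}b_q\right).\]
The linear map $b_q\mapsto\gamma_q$ preserves inner products for every $M$.

We next define a kernel $U_M$ on the disjoint union of $\Omega_1,\ldots,\Omega_n$. It is zero on each $\Omega_i^2$, so it is enough to describe it on $\Omega_i\times\Omega_j$ for $i<j$. It equals $\xi_{ij}$ if $ij\in S\cup P$, and it is zero if $ij\notin E(R)\cup S\cup P$. If $ij\in E(R)$, it is the product of $1/K$ and those of the following two factors that apply:
\begin{itemize}
\item the \emph{message factor} $2^{-|P_u|/2}\langle b_u,\eta_u\rangle$, if $ij$ joins a vertex $u$ to its parent, and
\item the \emph{trunk factor} $D^{-1/2}\langle\gamma_i,\gamma_j\rangle$, if $ij$ is an edge of the trunk.
\end{itemize}

The kernel $U_M$ need not be bounded by one, but it exceeds one very rarely. The $L^{2m}$-norm of a message factor is at most $\sqrt{2m}$ by Khintchine's inequality applied to $\eta_u$. The $L^{2m}$-norm of a trunk factor is at most $2m$. Indeed, if $\gamma_i$ is Gaussian (the case of $\gamma_j$ is symmetric), then the factor conditioned on $\gamma_j$ is Gaussian with variance $|\gamma_j|^2/D$, and the $L^m$-norm of this variance is at most $2m$. If neither vector is Gaussian, then the absolute value of the factor is at most $\sqrt D\|M\|\le1$. By H\"older's inequality and the choice of $K$,
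\begin{equation}
\int_{\Omega_i\times\Omega_j}|U_M|^m\,\mathbf 1_{|U_M|>1}\le2^{-m}\qquad\mbox{for all }i,j\in[n].
\label{eq:tail}
\end{equation}

For a graph $F$ on $[|F|]$ with $|F|\le k$ and a map $\varphi:V(F)\to[n]$, let
\[t_\varphi(F,M)=\EE\prod_{uv\in E(F),\,u<v}U_M(x_u,x_v),\]
where the points $x_u\in\Omega_{\varphi(u)}$ are chosen independently. The next lemma is the key step of the construction.

\begin{lemma}
\label{lm:kernel}
The function $t_\varphi(F,M)$ is a polynomial in the entries of $M$, and its homogeneous linear part $t'_\varphi(F,M)$ has the following properties.
\begin{itemize}
\item[(a)] $\left|t_\varphi(F,M)-t_\varphi(F,0)-t'_\varphi(F,M)\right|\le k^{k^2}D^{2-L}\|M\|^2$.
\item[(b)] Suppose that $\varphi$ is a bijection. If the scheme does not cover $\varphi(F)$, then $t'_\varphi(F,M)=0$. If $\varphi(F)$ has the edge set $E(R)\cup S\cup A$ with $A\subseteq P$, then
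\[t'_\varphi(F,M)=\sgn(F,\varphi)\,\kappa\,M_{A\cap P_p,A\cap P_q},\quad\mbox{where }\kappa=K^{1-n}D^{-L/2}\prod_{v\ne p,q}2^{-|P_v|/2}.\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ maps every edge of $F$ to a pair in $E(R)\cup S\cup P$, since $t_\varphi(F,M)=0$ otherwise. Let $H$ be the set of the edges of $F$ mapped to the edges of the trunk. The product in the definition of $t_\varphi(F,M)$ equals
\[Z\prod_{uv\in H}D^{-1/2}\langle\gamma(x_u),\gamma(x_v)\rangle,\]
where $\gamma(x_u)$ is the vector $\gamma_{\varphi(u)}$ of the point $x_u$, and $Z$ depends neither on $M$ nor on the Gaussian vectors. As $Z$ is a product of at most $m$ factors with $L^m$-norms at most one, we have $\EE|Z|\le1$.

Fix all the signs and integrate over the Gaussian vectors using Isserlis' formula~\cite{Iss18}: the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances. We obtain a sum over the ways of pairing up the edges of $H$ at every vertex of $F$ mapped to an inner vertex of the trunk. There are at most $k^{k^2}$ summands. Each pairing splits $H$ into closed trails and trails with both ends mapped to $\{p,q\}$, and its summand is the product of the values of these trails. A closed trail with $j$ edges has the value $D^{1-j/2}\le1$. A trail with $j$ edges and the ends $u$ and $v$ (possibly $u=v$) has the value $D^{-j/2}\langle\gamma(x_u),\gamma(x_v)\rangle$.

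If $\varphi(u)=\varphi(v)$, then this value does not depend on $M$, because $b_q\mapsto\gamma_q$ preserves inner products, and its absolute value is at most one, because $j\ge2$. If $\varphi(u)=p$ and $\varphi(v)=q$, then $j\ge L$ and the value is $D^{-j/2}\langle b_p(x_u),Mb_q(x_v)\rangle$. This is linear in $M$, and its absolute value is at most $D^{1-L/2}\|M\|\le1$. So each summand is a homogeneous polynomial in $M$ whose degree is the number of trails of the last kind, and (a) follows.

In (b), we may assume that $\varphi$ is the identity, since $t_\varphi(F,M)=\sgn(F,\varphi)\,t_{\rm id}(\varphi(F),M)$. If $F$ misses an edge of the trunk, then no trail joins $p$ to $q$ and the linear part is zero. Otherwise, there is exactly one pairing. Let $Z_v$ be the product of the signs $\xi_e$ over the edges $e\in E(F)\setminus E(R)$ owned by the vertices of $R_v$, and of the message factors of the edges in $E(F)\cap E(R_v)$. For $A\subseteq P_v$, let $h_v(A)=\EE[b_v(A)Z_v]$. The points of $R_p$ and $R_q$ are independent, so
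\[t_{\rm id}(F,M)=K^{-|E(F)\cap E(R)|}D^{-L/2}\sum_{A\subseteq P}M_{A\cap P_p,A\cap P_q}\,h_p(A\cap P_p)\,h_q(A\cap P_q).\]
To compute $h_v(A)$, integrate first over the point of $\Omega_v$. The signs $\xi_e$ make the result zero unless $v$ owns the same pairs in $E(F)\setminus E(R)$ as in $S\cup A$. The vectors $\eta_u$ make it zero unless $F$ contains the edges from $v$ to all its children. If both conditions hold, then the identity $\EE_{\eta_u}[\eta_u(B)\langle b_u,\eta_u\rangle]=b_u(B)$ gives
\[h_v(A)=\prod_{u\text{ child of }v}2^{-|P_u|/2}\,h_u(A\cap P_u).\]
By induction from the leaves, the term indexed by $A\subseteq P$ vanishes unless $E(F)=E(R)\cup S\cup A$, in which case it contributes $\kappa M_{A\cap P_p,A\cap P_q}$.
\end{proof}

\subsection{A cube of signed densities}

As in~\cite{ErdLS79}, we use that densities of connected graphs are additive over disjoint unions. The measures of the pieces will be chosen so that the linear terms given by non-bijective maps $\varphi$ cancel.

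\begin{lemma}
\label{lm:cube}
The set $\YY_k$ contains a cube of radius $2^{-k^3/108-O(k^2\log k)}$.
\end{lemma}

\begin{proof}
Let $\rho=2^{-k^3/108-Ck^2\log k}$ for a sufficiently large constant $C$. Assign to each $F\in\CC_k$ a scheme given by Lemma~\ref{lm:cover}. Below, $\Gamma$ ranges over the distinct schemes that were assigned, and the symbols $n$, $S$, $D$, $L$, $\kappa$, $\alpha$ and $\beta$ refer to $\Gamma$. Let $\mu_\Gamma=k^{-2|S|-5k}$.

For $z\in[-2\rho,2\rho]^{\CC_k}$, define a matrix $M_\Gamma(z)$ as follows. If $\Gamma$ was assigned to $F\in\CC_k$ and $E(F)=E(R)\cup S\cup A$, then the entry indexed by $A\cap P_p$ and $A\cap P_q$ is
\[\frac{z_F}{|\Aut(F)|\,\mu_\Gamma^n\,\kappa}.\]
All other entries are zero.

Let $\theta_j=(-1)^{j-1}\binom kj/j$ for $j\in[k]$, and $\theta_0=-(\theta_1+\cdots+\theta_k)$. Then $|\theta_j|\le2^k$. Moreover, $\sum_{j=0}^k\theta_jg(j)=g'(0)$ for every polynomial $g$ of degree at most $k$, because the $k$-th difference of $(g(x)-g(0))/x$ is zero. For $\lambda\in\{0,\ldots,k\}^n$ and $\varphi:V(F)\to[n]$, write $\theta_\lambda=\prod_{i\in[n]}\theta_{\lambda_i}$ and $\lambda^\varphi=\prod_{u\in V(F)}\lambda_{\varphi(u)}$. Then
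\begin{equation}
\sum_\lambda\theta_\lambda\lambda^\varphi=\begin{cases}1&\mbox{if $\varphi$ is a bijection,}\\0&\mbox{otherwise.}\end{cases}
\label{eq:polar}
\end{equation}
The definitions of $\mu_\Gamma$, $\kappa$ and $\alpha$ imply that
\begin{equation}
\|\theta_\lambda M_\Gamma(z)\|\le\rho\,D^{L/2}\,2^{\alpha+O(k^2\log k)}.
\label{eq:norm}
\end{equation}
Since $D^{L/2}\le2^{\beta+k}$ and $\alpha+\beta\le k^3/108+O(k^2\log k)$, this norm is at most $2^{-k^2}$ if $C$ is large.

For each $\Gamma$ and each $\lambda$, take a copy of the kernel of $\Gamma$ with the parameter $\theta_\lambda M_\Gamma(z)$, and scale the measure of its part $\Omega_i$ to $\mu_\Gamma\lambda_i$. There are at most $k^{2k+3+2j}$ schemes with $|S|=j$, so the total measure of all the copies is at most
\[(k^2+1)\,k^{2k+3}\,k^{-5k}\,(k+1)^k\,k^2<1.\]
Add one more part to obtain a probability space; this space does not depend on $z$. Let $V_z$ be the kernel that is given by these copies and is zero elsewhere. Each $F\in\CC_k$ is connected and has an edge, so
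\[t(F,V_z)=\sum_\Gamma\sum_\lambda\sum_{\varphi:V(F)\to[n]}\mu_\Gamma^{|F|}\lambda^\varphi\;t_\varphi\left(F,\theta_\lambda M_\Gamma(z)\right).\]
The weights $\mu_\Gamma^{|F|}\lambda^\varphi$ are non-negative and sum to at most one.

We split each term into its constant, linear and remaining part. The constant parts sum to $t(F,V_0)$. By \eqref{eq:polar}, the linear parts sum to
\[\sum_\Gamma\ \sum_{\varphi\text{ bijection}}\mu_\Gamma^n\,t'_\varphi(F,M_\Gamma(z)).\]
By Lemma~\ref{lm:kernel}(b), a summand is zero unless $\varphi(F)\in\CC_k$ and $\Gamma$ was assigned to $\varphi(F)$. The graphs in $\CC_k$ are pairwise non-isomorphic, so $\varphi$ is then an automorphism of $F$, and $\sgn(F,\varphi)=1$ as $F$ is even. Hence, the linear parts sum to $z_F$. By Lemma~\ref{lm:kernel}(a) and \eqref{eq:norm}, the absolute value of each remaining part is at most
\[k^{k^2}D^{2-L}\cdot\rho^2D^L\,2^{2\alpha+O(k^2\log k)}\le\rho^2\,2^{k^3/108+O(k^2\log k)}\le\rho/2\]
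if $C$ is large. We have shown that $|t(F,V_z)-t(F,V_0)-z_F|\le\rho/2$.

Let $\widehat V_z=\max\{-1,\min\{1,V_z\}\}$, which is again a kernel. The integrands of $t(F,V_z)$ and $t(F,\widehat V_z)$ differ only if $|V_z|>1$ on some edge of $F$, and then by at most the $m$-th power of the largest such value. By \eqref{eq:tail}, the two densities differ by at most $k^22^{-m}\le\rho/2$. So the map $\Phi$ defined by
\[\Phi(z)_F=t(F,\widehat V_z)-t(F,V_0)-z_F\]
takes values in $[-\rho,\rho]^{\CC_k}$. It is continuous by the Dominated Convergence Theorem. For every $h\in[-\rho,\rho]^{\CC_k}$, the map $z\mapsto h-\Phi(z)$ sends $[-2\rho,2\rho]^{\CC_k}$ to itself, and it has a fixed point by Brouwer's theorem. At this point, $t(F,\widehat V_z)=t(F,V_0)+h_F$ for all $F\in\CC_k$. Thus, $\YY_k$ contains the cube of radius $\rho$ centered at $t(F,V_0)_{F\in\CC_k}$.
\end{proof}

\subsection{The generating set}

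It remains to select tournaments whose densities determine all other densities in a numerically stable way. We begin with a quantitative substitute for Proposition~\ref{prop:radford}.

\begin{lemma}
\label{lm:words}
For every multiset $\omega$ of $c\ge2$ letters, there is a set $B_\omega$ of words with the content $\omega$ such that $|B_\omega|$ is the number of Lyndon words with this content and every word $w$ with this content can be written as
\begin{equation}
w=\sum_{b\in B_\omega}\nu_b\,b+\sum_{u,v}\nu_{u,v}\;u\shuf v
\label{eq:words}
\end{equation}
with $|\nu_b|\le1$ and $|\nu_{u,v}|\le c^{O(c)}$. The second sum is over the pairs of non-empty words such that $uv$ has the content $\omega$.
\end{lemma}

\begin{proof}
Among the bases of the quotient in Proposition~\ref{prop:radford} that consist of words, let $B_\omega$ be one whose determinant with respect to the Lyndon basis has the largest absolute value. By Cramer's rule, there are $\nu_b\in[-1,1]$ such that $\zeta=w-\sum_b\nu_bb$ is a linear combination of proper shuffle products.

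To bound the coefficients of such a combination, we use the Dynkin operator. Let $\bar u$ be the reversal of a word $u$ multiplied by $(-1)^{|u|}$. The following facts are standard~\cite[Chapter 1]{Reu93}: the maps $u\mapsto\bar u$ and $g\mapsto\sum_{g=uv}u\otimes v$ respect shuffle products, and $\sum_{g=uv}\bar u\shuf v=\sum_{g=uv}u\shuf\bar v=0$ for every non-empty word $g$. Define a linear map $\partial$ by $\partial g=\sum_{g=uv}|v|\;\bar u\shuf v$. For non-empty words $g$ and $g'$, these facts yield
\[\partial(g\shuf g')=\sum_{g=uv}\ \sum_{g'=u'v'}(|v|+|v'|)\,(\bar u\shuf v)\shuf(\bar u'\shuf v')=0,\]
\[\sum_{g=uv}u\shuf\partial v=\sum_{g=uu'v}|v|\;u\shuf\bar u'\shuf v=|g|\,g.\]
The first identity gives $\partial\zeta=0$. If $\zeta=\sum_g\zeta_g\,g$, the second one then gives
\[c\,\zeta=\sum_g\zeta_g\sum_{\substack{g=uv\\ u,v\text{ non-empty}}}u\shuf\partial v.\]
The lemma follows, as $\sum_g|\zeta_g|\le c!+1$ and the absolute values of the coefficients of $\partial v$ sum to at most $c2^c$.
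\end{proof}

Let $\BB_k$ consist of the strongly connected tournaments in $\TT_k$ other than the single vertex, and of the members of $B_\omega$ for all multisets $\omega$ of at least two strongly connected tournaments with at most $k$ vertices in total. The sets $\BB_k$ and $\TT^L_k$ have the same number of members with each content. So $\BB_k$ is obtained from $\TT^L_k$ by reordering strongly connected components.

\begin{lemma}
\label{lm:stable}
The set $\BB_k$ is generating, and the densities of its members are algebraically independent. Moreover, there is a constant $C$ such that its polynomial map $f$ satisfies
\[\|f(z)-f(z_0)\|_1\le k^{Ck^2}\|z-z_0\|_1\]
whenever $z_0\in\RR^{\BB_k}$ is feasible, $z\in\RR^{\BB_k}$ and $\|z-z_0\|_1\le k^{-Ck^2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:words} and \eqref{eq:product}, the density of a tournament with $c\ge2$ components is a polynomial in the densities of the members of $\BB_k$ and of tournaments with fewer components. So $\BB_k$ is generating by induction on $c$. The densities of the members of $\TT^L_k$ are algebraically independent by Theorem~\ref{thm:KLPS}, and they are polynomials in the $|\TT^L_k|$ densities of the members of $\BB_k$. Hence, the latter are algebraically independent too. Consequently, every polynomial identity valid for all feasible $z$ is valid for all $z$. In particular, $f(z)$ always satisfies \eqref{eq:product}, its coordinates indexed by $\BB_k$ form the vector $z$, and its coordinate indexed by the single vertex is one.

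Let $x=f(z_0)$, $\delta=f(z)-x$ and $\varepsilon=\|z-z_0\|_1$. Since $z_0$ is feasible, $\|x\|_1\le k$. Let $d_c$ be the sum of $|\delta_T|$ over the tournaments $T\in\TT_k$ with at most $c$ components, and note that $d_1\le\varepsilon$. For $c\ge2$, subtract the identities \eqref{eq:product} for $x+\delta$ and for $x$, and sum over the pairs $(u,v)$ with $c$ components and at most $k$ vertices in total. Using \eqref{eq:mult}, we get
\[\sum_{u,v}|\delta_{u\shuf v}|\le d_{c-1}(2k+d_{c-1})+k\cdot k!\,d_{c-1}.\]
There are at most $k!$ words with any given content. So \eqref{eq:words} implies that $d_c\le k^{O(k)}(\varepsilon+d_{c-1})$, provided that $d_{c-1}\le1$. If $C$ is large enough and $\varepsilon\le k^{-Ck^2}$, it follows by induction that $d_c\le k^{Ckc}\varepsilon\le1$ for every $c\le k$.
\end{proof}

The next theorem completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:graph}.

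\begin{theorem}
\label{thm:lower}
Both $\BB_k$ and $\GG^C_k$ have radius at least $2^{-k^3/108-O(k^2\log k)}$.
\end{theorem}

\begin{proof}
Let $\BB$ be one of the two sets and let $f$ be its polynomial map. The conclusions of Lemma~\ref{lm:stable} also hold for $\GG^C_k$: the algebraic independence follows from Theorem~\ref{thm:ELS}, and each coordinate of $f$ is a product of at most $k$ variables. The identity $\Psi_\BB(\Lambda(f(z)))=z$ holds for all feasible $z$, and so for all $z$ by the algebraic independence.

Let $y(W_0)$ be the center and $\rho$ the radius of the cube from Lemma~\ref{lm:cube}, and let $z_0=t(T,W_0)_{T\in\BB}$. By Lemma~\ref{lm:stable} and Proposition~\ref{prop:change}, there is $\varepsilon=2^{-O(k^2\log k)}\rho$ such that $\Lambda(f(z))$ lies in the cube for every $z$ at Euclidean distance at most $\varepsilon$ from $z_0$. For such $z$, there is $W$ with $y(W)=\Lambda(f(z))$, and then
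\[t(T,W)_{T\in\BB}=\Psi_\BB(\Lambda(f(z)))=z.\]
Hence, the ball of radius $\varepsilon$ centered at $z_0$ is feasible.
\end{proof}

\end{document}
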